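\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\im}{Im}

\title{Growth of kicked horocycle products: an elementary proof of the
Nazarov--Shulman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note deals with the following question. Given a sequence
$\Phi_*=\{\Phi_k\}_{k\ge1}$ in $SL(2,\mathbb R)$, put
\[
H(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
P_0(t)=I,\qquad P_n(t)=\Phi_nH(t)P_{n-1}(t),
\]
and define the exceptional set
\[
\mathfrak B(\Phi_*)=\Bigl\{t\in\mathbb R_+\colon
\sup_{n}\|P_n(t)\|<\infty\Bigr\}.
\]
It is an $F_\sigma$ set, so its Lebesgue measure $|\mathfrak B(\Phi_*)|$
is defined. {\it Can this measure be infinite?} Nazarov and Shulman
\cite{NS} showed that it cannot.

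\begin{theorem}[Nazarov--Shulman]\label{main}
Whatever the sequence $\Phi_*$, one has $|\mathfrak B(\Phi_*)|<\infty$.
\end{theorem}

We give a short self-contained proof. Its only analytic tools are Fatou's
lemma and the integral of the Poisson kernel. The argument also yields an
explicit bound. Denote the bottom row of $\Phi_k$ by $(c_k,d_k)$ and set
\[
q=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n|c_k|.
\]

\begin{theorem}\label{quant}
If $q=0$ or $\{c_k\}$ is unbounded, then $\mathfrak B(\Phi_*)$ has at most
one point. Otherwise the set
\[
E=\Bigl\{t\in\mathbb R\colon
\lim_{n\to\infty}\frac{\log\|P_n(t)\|}{n}=0\Bigr\}
\supset\mathfrak B(\Phi_*)
\]
satisfies $|E|\le 2\pi/q$.
\end{theorem}

From \cite{NS}, which contains the only earlier proof of
Theorem~\ref{main} known to us, we take three ideas: measuring how far the
$\Phi_k$ are, on average, from being upper-triangular; making $t$ complex;
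and detecting growth with the form $\im(u\bar v)$. The main simplification
is in the return from complex to real $t$. In \cite[Lemmas 4 and 5]{NS}
this is done by estimating harmonic measure in a disc slit along a
regularized set of infinite length. Here it is done by computing one
integral for a linear polynomial (Lemma~\ref{integral}). The other parts of
the proof become shorter too. One telescoping sum (Lemma~\ref{two}) replaces
the approximation by triangular products in \cite[Lemmas 2 and 3]{NS}, and a
Wronskian identity (Lemma~\ref{growth}) replaces the Iwasawa decomposition
and the case analysis of \cite[Lemma 6]{NS}.

\paragraph{Motivation: kicked flows and Jacobi matrices.}

The product $P_n(t)$ describes the horocycle flow on
$PSL(2,\mathbb R)/\Gamma$, where $\Gamma$ is a lattice, interrupted by the
kicks $\Phi_k$ at the times $kt$. By the Howe--Moore theorem, an unbounded
sequence $\{P_n(t)\}$ has a mixing subsequence. Thus Theorem~\ref{main} says
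that quasi-mixing survives arbitrary kicks for all periods outside a set of
finite measure. The question of such stability is due to Polterovich and
Rudnick \cite{PR}, who settled it for special kicks.

The plan of our proof comes from spectral theory. Deift and Simon \cite{DS},
building on work of Kotani, showed that the Lyapunov exponent of an ergodic
discrete Schr\"odinger operator vanishes on a set of measure at most~$4$.
The principle is to weigh the growth of the exponent off the real axis
against the total mass of the density of states; see \cite{AK} for Kotani
theory of monotonic cocycles. Lemma~\ref{integral}, a classical computation,
lets us use this principle for a single polynomial. Poltoratski and Remling
\cite{PoR} extended the Deift--Simon bound to non-ergodic Jacobi matrices,
and Shamis and Sodin \cite{SS} derived the extension from P\'olya's
inequality. In our setting the off-diagonal Jacobi entries would be
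$1/|c_k|$. The papers \cite{PoR,SS} require these entries to be bounded,
whereas in Theorem~\ref{main} the $c_k$ may be arbitrarily small or zero.
None of the cited results is used below.

\section{Outline of the proof of Theorem \ref{main}}

\noindent{\bf Step 1.} If $\mathfrak B(\Phi_*)$ has more than one point,
then $q>0$ (Lemma~\ref{two}).

\medskip\par\noindent{\bf Step 2.} A fixed linear combination $p_n(z)$ of
the entries of $P_n(z)$ has no zeros in the closed upper half-plane. If
$q>0$, then along a subsequence it is exponentially large on the whole line
$\im z=y>0$ (Lemma~\ref{growth}).

\medskip\par\noindent{\bf Step 3.} The function
$\frac1n\log|p_n(t+iy)/p_n(t)|$ is non-negative, and its integral over
$\mathbb R$ is at most $\pi y$ (Lemma~\ref{integral}). By Step 2, its lower
limit along the subsequence is bounded below on $\mathfrak B(\Phi_*)$ by a
positive constant. So this set has finite measure.

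\section{Preliminaries}

\begin{lemma}\label{two}
If $\mathfrak B(\Phi_*)$ contains two points $s<t$, then $\{c_k\}$ is
bounded and $q>0$.
\end{lemma}

\begin{proof}
Bounded subsets of $SL(2,\mathbb R)$ are relatively compact. Hence the
matrices $\Phi_k=P_k(t)P_{k-1}(t)^{-1}H(-t)$ are bounded. For the same
reason, if we let matrices act by M\"obius transformations, the points
\[
z_k=P_k(s)\cdot i,\qquad w_k=P_k(t)\cdot i
\]
stay in a compact subset of the open upper half-plane.

Consider $F(z,w)=(w-z)/\im z$. For $\Phi\in SL(2,\mathbb R)$ with bottom row
$(c,d)$, the formulas
\[
\Phi\cdot w-\Phi\cdot z=\frac{w-z}{(cz+d)(cw+d)},\qquad
\im(\Phi\cdot z)=\frac{\im z}{|cz+d|^2}
\]
give
\[
F(\Phi\cdot z,\Phi\cdot w)=F(z,w)\,\frac{c\bar z+d}{cw+d}
=F(z,w)+c\,F(z,w)\,\frac{\bar z-w}{cw+d}.
\]
Take here $\Phi=\Phi_k$, $z=z_{k-1}+s$ and $w=w_{k-1}+t$, so that
$\Phi\cdot z=z_k$ and $\Phi\cdot w=w_k$. The quantities $F(z,w)$,
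$\bar z-w$ and $|c_kw+d_k|^{-2}=\im w_k/\im w_{k-1}$ are bounded uniformly
in $k$. Therefore
\[
F(z_k,w_k)-F(z_{k-1},w_{k-1})=\frac{t-s}{\im z_{k-1}}+O(|c_k|).
\]
Sum this over $k=1,\dots,n$. The left-hand side telescopes to $O(1)$, while
each fraction on the right is at least some fixed $\delta>0$. Thus
$\delta n\le K+K\sum_{k=1}^n|c_k|$ with $K>0$ independent of $n$, and
$q\ge\delta/K$.
\end{proof}

The products $P_n(z)$ make sense for complex $z$. Define polynomials of
degree at most $n$ by
\[
\begin{pmatrix}u_n(z)\\ v_n(z)\end{pmatrix}
=P_n(z)\begin{pmatrix}i\\1\end{pmatrix},\qquad
p_n(z)=u_n(z)+iv_n(z).
\]
(The combination $u+iv$ is familiar from the theory of canonical systems;
see \cite{R}.) Clearly, $|p_n(z)|\le2\|P_n(z)\|$.

\begin{lemma}\label{growth}
If $y=\im z\ge0$ and $n\ge1$, then
\[
|p_n(z)|^4\ge\prod_{k=1}^{n-1}\bigl(1+2y|c_k|\bigr).
\]
In particular, $p_n$ has no zeros in the closed upper half-plane.
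\end{lemma}

\begin{proof}
Put $Q_k=\im(u_k\bar v_k)$. We have
\[
\begin{pmatrix}u_k\\ v_k\end{pmatrix}
=\Phi_k\begin{pmatrix}u_{k-1}+zv_{k-1}\\ v_{k-1}\end{pmatrix}.
\]
A real matrix multiplies the form $\im(u\bar v)$ by its determinant, so
\begin{equation}\label{Q}
Q_k=\im\bigl((u_{k-1}+zv_{k-1})\bar v_{k-1}\bigr)=Q_{k-1}+y|v_{k-1}|^2.
\end{equation}
Hence $1=Q_0\le Q_1\le\dots$. Since
$v_k=c_k(u_{k-1}+zv_{k-1})+d_kv_{k-1}$, the first equality in \eqref{Q} also
gives the Wronskian identity
\begin{equation}\label{W}
\im(v_k\bar v_{k-1})=c_kQ_k.
\end{equation}
By \eqref{Q} and \eqref{W},
\[
Q_{k+1}-Q_{k-1}=y\bigl(|v_k|^2+|v_{k-1}|^2\bigr)
\ge2y|c_k|Q_k\ge2y|c_k|Q_{k-1}.
\]
Multiplying the inequalities $1+2y|c_k|\le Q_{k+1}/Q_{k-1}$, we get
\[
\prod_{k=1}^{n-1}\bigl(1+2y|c_k|\bigr)
\le\frac{Q_{n-1}Q_n}{Q_0Q_1}\le Q_n^2.
\]
Finally, $|p_n|^2=|u_n|^2+|v_n|^2+2Q_n\ge Q_n$.
\end{proof}

\begin{lemma}\label{integral}
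Let $p$ be a polynomial with no zeros in the closed upper half-plane, and
let $y>0$. Then $|p(t+iy)|\ge|p(t)|$ for all real $t$, and
\[
\int_{\mathbb R}\log\left|\frac{p(t+iy)}{p(t)}\right|dt=\pi y\deg p.
\]
\end{lemma}

\begin{proof}
After factoring $p$, it suffices to consider $p(z)=z-a+ib$ with
$a\in\mathbb R$ and $b>0$. In this case
\[
\log\left|\frac{p(t+iy)}{p(t)}\right|
=\int_b^{b+y}\frac{h}{(t-a)^2+h^2}\,dh.
\]
The integrand is positive, and for each $h$ its integral over
$t\in\mathbb R$ equals $\pi$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

\begin{proof}
We may assume that $\mathfrak B(\Phi_*)$ has at least two points. By
Lemma~\ref{two}, $C=\sup_k|c_k|$ is finite and $q>0$. Fix any $y>0$ and put
\[
f_n(t)=\frac1n\log\left|\frac{p_n(t+iy)}{p_n(t)}\right|,\qquad
t\in\mathbb R.
\]
By Lemmas \ref{growth} and \ref{integral}, $f_n\ge0$ and
$\int_{\mathbb R}f_n(t)\,dt\le\pi y$. On the other hand, Lemma~\ref{growth}
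and the inequality $\log(1+x)\ge x/(1+x)$, $x\ge0$, give
\begin{equation}\label{lower}
f_n(t)\ge\frac{y}{2(1+2Cy)}\cdot\frac1n\sum_{k=1}^{n-1}|c_k|
-\frac{\log\bigl(2\|P_n(t)\|\bigr)}{n}.
\end{equation}
For $t\in\mathfrak B(\Phi_*)$ the last term tends to zero. Choose
$n_j\to\infty$ so that $\frac1{n_j}\sum_{k<n_j}|c_k|\to q$. By Fatou's
lemma,
\begin{equation}\label{fatou}
\frac{yq}{2(1+2Cy)}\,|\mathfrak B(\Phi_*)|
\le\int_{\mathbb R}\liminf_{j\to\infty}f_{n_j}(t)\,dt\le\pi y.
\end{equation}
Hence $|\mathfrak B(\Phi_*)|<\infty$.
\end{proof}

\section{Estimating the size of the exceptional set}

\begin{proof}[Proof of Theorem \ref{quant}]
The first assertion restates Lemma~\ref{two}. Now let $q>0$ and
$C=\sup_k|c_k|<\infty$. The last term of \eqref{lower} tends to zero at
every point of the Borel set $E$, so \eqref{fatou} holds with $E$ in place
of $\mathfrak B(\Phi_*)$. Thus $|E|\le2\pi(1+2Cy)/q$ for every $y>0$, and we
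let $y\to0$.
\end{proof}

Theorem~\ref{quant} contains the two stronger statements obtained in the
course of the proof in \cite{NS}. That proof treats bounded kicks and
splits into two cases according to whether the averages of $|\alpha_k|$ tend
to zero, where $\alpha_k\in[-\pi/2,\pi/2]$ is the Iwasawa angle of $\Phi_k$.
Since $|c_k|=|\sin\alpha_k|\sqrt{c_k^2+d_k^2}$ is then comparable to
$|\alpha_k|$, these are our cases $q=0$ and $q>0$. The conclusions in
\cite{NS} are that $\mathfrak B(\Phi_*)$ is bounded in the first case and
that $|E|<\infty$ in the second.

Two examples show that little more can be said in terms of $q$. If
$\Phi_k=H(-t_0)$ for all $k$, with $t_0>0$, then $q=0$ and
$\mathfrak B(\Phi_*)=\{t_0\}$. If
$\Phi_k=\begin{pmatrix}1&0\\-c&1\end{pmatrix}$ for all $k$, with $c>0$, then
$q=c$ and $\Phi_kH(t)$ has trace $2-ct$, so
$\mathfrak B(\Phi_*)\supset(0,4/q)$. Hence the constant $2\pi$ in
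Theorem~\ref{quant} cannot be replaced by a number smaller than $4$.

\begin{thebibliography}{9}

\bibitem{AK} A.~Avila and R.~Krikorian, {\it Monotonic cocycles},
arXiv:1310.0703.

\bibitem{DS} P.~Deift and B.~Simon, {\it Almost periodic Schr\"odinger
operators III. The absolutely continuous spectrum in one dimension},
Comm. Math. Phys. {\bf 90} (1983), 389--411.

\bibitem{NS} F.~Nazarov and E.~Shulman, {\it Growth of matrix products and
mixing properties of the horocycle flow}, arXiv:1008.3077.

\bibitem{PR} L.~Polterovich and Z.~Rudnick, {\it Kick stability in groups
and dynamical systems}, Nonlinearity {\bf 14} (2001), 1331--1363.

\bibitem{PoR} A.~Poltoratski and C.~Remling, {\it Reflectionless Herglotz
functions and generalized Lyapunov exponents}, arXiv:0805.4439.

\bibitem{R} R.~Romanov, {\it Canonical systems and de Branges spaces},
arXiv:1408.6022.

\bibitem{SS} M.~Shamis and S.~Sodin, {\it On the measure of the absolutely
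continuous spectrum for Jacobi matrices}, arXiv:1007.5033.

\end{thebibliography}

\end{document}
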